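\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{The sharp threshold for slowly oscillating periodic solutions
of a Volterra equation with non-symmetric feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

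\begin{abstract}
We consider a nonlinear Volterra equation with negative feedback whose delays
are distributed over $[1-\varepsilon/2,1+\varepsilon/2]$. For the uniform
distribution and $\varepsilon<1/4$, Griette and Herrera constructed a slowly
oscillating periodic solution when the principal eigenvalue $\lambda_0$ of the
linearised problem is at least $2$. We prove that such a solution exists as
soon as $\lambda_0>1$, which is exactly the condition for linear instability of
the equilibrium. The result holds for all $\varepsilon\in(0,2)$ and all
symmetric log-concave delay distributions, and the feedback need not be odd or
monotone. The solution is even and its minimal period is exactly $2$. The proof
combines global bifurcation with an energy identity that rules out degenerate
zeros. For the uniform distribution with $\varepsilon\le1$, under a sector
condition, we show conversely that all solutions tend to zero when
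$\lambda_0\le1$. We also obtain a square-wave limit as $\varepsilon\to0$ without
symmetry or monotonicity of the feedback, and give an application to the
Gurtin-MacCamy model.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications (2020).} Primary: 45M15;
Secondary: 34K13, 45D05, 47J15.\\
\textbf{Keywords.} Volterra equation, slowly oscillating solution, global
bifurcation, log-concave kernel.}

\section{Introduction}

This paper deals with periodic solutions of the equation
\begin{equation}\label{eq:box}
  b(t)=\frac1\varepsilon\int_{1-\varepsilon/2}^{1+\varepsilon/2}f\big(b(t-s)\big)\dd s,
  \qquad 0<\varepsilon<2,
\end{equation}
where $f$ is continuous and $xf(x)<0$ for $x\neq0$. More generally we treat
\begin{equation}\label{eq:prob}
  b(t)=\int_{1-\varepsilon/2}^{1+\varepsilon/2}k(s)f\big(b(t-s)\big)\dd s,
\end{equation}
where $k$ is a log-concave probability density, symmetric about $s=1$.

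These equations govern the births in the age-structured model of Gurtin and
MacCamy \cite{GM}; see Section \ref{sec:gurtin}. Conditions for convergence to
the equilibrium of that model are given by Ma and Magal \cite{MM} and by Herrera
and Trofimchuk \cite{HT}. Hopf bifurcation theorems \cite{DvG,DKM} give small
periodic solutions near the loss of stability. The question here is whether a
slowly oscillating periodic solution exists in the whole unstable range.
\medskip

Chow, Diekmann and Mallet-Paret \cite{CDM} studied \eqref{eq:box} for odd
monotone $f$, in a cone of odd functions with $b(t+1)=-b(t)$. This cone is not
invariant unless $f$ is odd. Symmetric periodic solutions of related
differential equations with distributed delay are studied in
\cite{Kennedy,Nakata,HL}. Breda, Diekmann, Liessi and Scarabel \cite{BDLS}
investigated logistic and Ricker nonlinearities numerically. For the special
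ratio of delays that corresponds to $\varepsilon=1$, they also used a reduction
to a Hamiltonian system in the manner of Kaplan and Yorke \cite{KY}.

The closest work, and the only general existence theorem we know for
\eqref{eq:box} with $f$ not odd, is that of Griette and Herrera
\cite[Theorem 2.3]{GH}. In terms of
\begin{equation}\label{eq:lambda-box}
  \lambda_0=-f'(0)\,\frac{\sin(\pi\varepsilon/2)}{\pi\varepsilon/2},
\end{equation}
their hypothesis is $\lambda_0\ge2$, and their construction is carried out for
$\varepsilon<1/4$. The solution is a fixed point of a Poincar\'e map, and its
period is known up to an error $\varepsilon$. However, the equilibrium is
already unstable when $\lambda_0>1$.

We close this gap. We prove existence for $\lambda_0>1$, for all
$\varepsilon\in(0,2)$ and for all the kernels in \eqref{eq:prob}, under weaker
conditions on $f$ at infinity, and we determine the period. We also show that
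the threshold $1$ is optimal and describe the limit $\varepsilon\to0$.
\medskip

No Poincar\'e map is used. The symmetry of the kernel alone implies that the
right-hand side of \eqref{eq:prob} preserves \emph{even} $2$-periodic functions,
whatever $f$ is. In this space we follow the branch bifurcating from
$\cos\pi t$ and show that the number of zeros is constant along it. This is the
scheme that Rabinowitz \cite{Rab} used for Sturm-Liouville problems. There,
double zeros are excluded by uniqueness for the Cauchy problem. That argument is
not available here, and averaging on a circle can increase the number of sign
changes. Our main step, Proposition \ref{prop:nodal}, shows that double zeros
are nevertheless impossible. It combines two classical tools. One is the
variation diminishing property of log-concave kernels on the line
\cite{Karlin}. The other is the integration of $f(b)b'$, familiar from
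travelling fronts in neural field equations \cite{EM}, which we perform between
two consecutive zeros.

Section \ref{sec:main} states the results. Section \ref{sec:linear} treats the
linearised equation, Section \ref{sec:bound} bounds the periodic solutions, and
Section \ref{sec:zeros} controls their zeros. The theorems are proved in Section
\ref{sec:proofs} and applied to the population model in Section
\ref{sec:gurtin}.

\section{Main results}\label{sec:main}

Throughout, $\varepsilon\in(0,2)$ and $h:=\varepsilon/2$. The smallest delay is
$\tau:=1-h\in(0,1)$.

\begin{assumption}\label{as:f}
The function $f\colon\R\to\R$ is continuous, differentiable at $0$, and
$xf(x)<0$ for all $x\ne0$.
\end{assumption}

\begin{assumption}\label{as:k}
The kernel $k\colon\R\to[0,\infty)$ has integral $1$ and satisfies
$k(2-s)=k(s)$. It vanishes outside $(\tau,2-\tau)$. On this interval it is
positive and $\log k$ is concave.
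\end{assumption}

Examples are the uniform kernel of \eqref{eq:box} and the triangular, parabolic
and truncated Gaussian kernels. We set
\[
  c_n:=\int_\R k(s)\cos(n\pi s)\dd s,\qquad
  \lambda_0:=c_1f'(0),\qquad
  \lambda_\infty:=|c_1|\limsup_{|x|\to\infty}\Big|\frac{f(x)}x\Big|.
\]
We have $-1<c_1<0$ (see Lemma \ref{lem:spectrum}). For the uniform kernel,
$\lambda_0$ is the number \eqref{eq:lambda-box}.

\begin{definition}[Slowly oscillating solution]
A continuous solution $b\colon\R\to\R$ of \eqref{eq:prob} is \emph{slowly
oscillating} if its zeros form a doubly infinite sequence, consecutive zeros are
more than $1-\varepsilon/2$ apart, and $b$ changes sign at each zero.
\end{definition}

Such a solution is also slowly oscillating in the sense of \cite{GH}. Let $E$ be
the space of even, $2$-periodic continuous functions with the sup-norm
$\|\cdot\|$. Let $\Nc$ be the set of $u\in E\cap C^1(\R)$ for which there is
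$z\in(0,1)$ with
\[
  u>0\ \text{ on }[0,z),\qquad u<0\ \text{ on }(z,1],\qquad u'(z)<0.
\]
Our principal result is the following.

\begin{theorem}\label{thm:existence}
Let Assumptions \ref{as:f} and \ref{as:k} hold, and suppose that
$\lambda_\infty<1<\lambda_0$. Then \eqref{eq:prob} has a solution $b\in\Nc$, and
its zero $z\in(0,1)$ satisfies $|z-\frac12|<\frac\varepsilon4$. In particular
$b$ is even, slowly oscillating, and periodic with minimal period $2$.

The condition $\lambda_\infty<1$ may be replaced by the existence of a compact
interval $J$, with $0$ in its interior, such that $f(J)\subset J$. In that case
Assumption \ref{as:f} is needed only on $J$, and $b$ can be chosen with values
in $J$.
\end{theorem}

The hypotheses of \cite{GH} include $\limsup_{|x|\to\infty}|f(x)/x|<1$, which
implies $\lambda_\infty<1$. So Theorem \ref{thm:existence} contains
\cite[Theorem 2.3]{GH}. It also covers the first example simulated in \cite{GH},
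namely $f(x)=1-2\arctan(x+\tan\frac12)$ with $\varepsilon=0.3$ or $0.01$. There
$f'(0)=-2\cos^2\frac12$ and $1<\lambda_0<2$.

The second result shows that the condition $\lambda_0>1$ cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let Assumptions \ref{as:f} and \ref{as:k} hold.
\begin{enumerate}[label=\roman*)]
\item The characteristic equation $1=f'(0)\int k(s)e^{-\zeta s}\dd s$ has a root
with $\operatorname{Re}\zeta>0$ if and only if $\lambda_0>1$.
\item If $|c_1f(x)|<|x|$ for all $x\ne0$, then $0$ is the only $2$-periodic
solution of \eqref{eq:prob}.
\item If in addition $k$ is the uniform kernel, $\varepsilon\le1$ and
$\lambda_\infty<1$, then every solution of \eqref{eq:box} on $[0,\infty)$ with
bounded measurable initial data tends to $0$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

Consider for instance \eqref{eq:box} with $\varepsilon\le1$, $\lambda_\infty<1$
and $|f(x)|<|f'(0)x|$ for $x\ne0$. The two theorems then give a complete
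alternative: either $\lambda_0\le1$ and all solutions tend to zero, or
$\lambda_0>1$ and there is a slowly oscillating solution of period $2$.

The last result concerns the limit $\varepsilon\to0$, in which the kernel may
depend arbitrarily on $\varepsilon$. Since $|c_1|\ge\cos(\pi\varepsilon/2)$, the
condition $\lambda_0>1$ holds for small $\varepsilon$ whenever $f'(0)<-1$. We
write $f^n$ for the $n$-th iterate of $f$.

\begin{theorem}\label{thm:limit}
Let $f$ and $J$ be as in the second part of Theorem \ref{thm:existence}, with
$f'(0)<-1$. Suppose that $f^4$ has exactly one positive fixed point $\kappa_+$
in $J$, and set
\[
  b^*(t):=\begin{cases}\kappa_+&\text{if }\cos\pi t>0,\\
  f(\kappa_+)&\text{if }\cos\pi t<0.\end{cases}
\]
For every $\eta>0$ there is $C>0$, independent of $\varepsilon$ and $k$, such
that every solution $b\in\Nc$ of \eqref{eq:prob} with values in $J$ satisfies
\[
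  |b(t)-b^*(t)|\le\eta\qquad\text{whenever }
  \operatorname{dist}\big(t,\tfrac12+\Z\big)\ge C\varepsilon.
\]
Hence, as $\varepsilon\to0$, these solutions converge to $b^*$ in
$L^1_{loc}(\R)$ and locally uniformly off $\frac12+\Z$.
\end{theorem}

The corresponding statement for the solutions constructed in \cite{GH} is
\cite[Theorem 2.4]{GH}. It requires $f$ to be decreasing, $f'(0)<-2$ and
$f(\kappa_+)=-\kappa_+$. We do not address uniqueness or stability of the
periodic solution, nor kernels that are not symmetric.

\section{The linearised equation}\label{sec:linear}

By Assumption \ref{as:k}, the kernel is nondecreasing on $(-\infty,1]$,
nonincreasing on $[1,\infty)$, and bounded by $k(1)$. Let $\ell$ be the right
derivative of $\log k$ on $(\tau,2-\tau)$; it is nonincreasing. The
distributional derivative of $k$ is the finite measure
\begin{equation}\label{eq:dk}
  \mathrm dk=k(\tau^+)\,(\delta_\tau-\delta_{2-\tau})+\ell(s)k(s)\dd s.
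\end{equation}
If $w$ is bounded and continuous, then $k*w\in C^1(\R)$ and
\begin{equation}\label{eq:deriv}
  (k*w)'(t)=\int_\R w(t-s)\dd k(s).
\end{equation}

\begin{lem}\label{lem:spectrum}
The operator $Lu:=k*u$ is bounded from $E$ to $E\cap C^1$, and hence compact on
$E$. We have $c_0=1$, $c_1<0$ and $|c_n|<|c_1|$ for $n\ge2$. The number $c_1$ is
an algebraically simple eigenvalue of $L$, with eigenfunction $\cos\pi t$.
\end{lem}

\begin{proof}
For $u\in E$, the substitution $s\mapsto2-s$ gives
$(Lu)(-t)=\int k(s)u(t+s)\dd s=(Lu)(t)$. Together with \eqref{eq:deriv}, this
proves the first claim. For $n\ge1$, integration by parts and the symmetry of
$k$ give
\[
  c_n=-\frac2{n\pi}\int_{[\tau,1)}\sin(n\pi s)\dd k(s).
\]
On $[\tau,1)$ the measure $\mathrm dk$ is nonnegative and nonzero, and
$|\sin n\pi s|<n\sin\pi s$ for $n\ge2$. The inequalities follow.

By symmetry $\int k(s)\sin(n\pi s)\dd s=0$. So convolution with $k$ multiplies
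the coefficient of $e^{in\pi t}$ in a Fourier series by $c_{|n|}$. Since
$c_n\ne c_1$ for $n\ne1$, the null space of every power of $L-c_1$ in $E$ is
spanned by $\cos\pi t$.
\end{proof}

The next lemma is used only for Theorem \ref{thm:sharp} iii).

\begin{lem}\label{lem:popov}
Let $h\le\frac12$ and $S(\omega):=\sin(h\omega)/(h\omega)$. There is $q>0$ such
that
\[
  (\cos\omega+q\omega\sin\omega)\,S(\omega)\ge-S(\pi)\qquad\text{for all }\omega\in\R.
\]
\end{lem}

\begin{proof}
Put $\theta=\pi h\le\pi/2$, $q=(1-\theta\cot\theta)/\pi^2$ and
$p(\omega)=\cos\omega+q\omega\sin\omega$. The function
$(1-\theta\cot\theta)/\theta^2=\sum_{n\ge1}2/(n^2\pi^2-\theta^2)$ is positive
and increasing, so $0<q\le4\theta^2/\pi^4\le\pi^{-2}$. Also $S(\pi)\ge2/\pi$. By
evenness we may assume $\omega\ge0$.

Consider first $[0,2\pi]$, where $S\ge0$. Since
$p=\sqrt{1+q^2\omega^2}\,\cos(\omega-\arctan q\omega)$ and the phase is
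increasing, the set where $p<0$ is an open subinterval of $(0,2\pi)$, and it
contains $\pi$. On it $\log(-pS)$ is concave, because
$(\log S)''=\omega^{-2}-h^2/\sin^2(h\omega)<0$ and
\[
  p'^2-pp''=(1-q)^2\sin^2\omega+(1-2q)\cos^2\omega+q^2\omega^2>0.
\]
The derivative of $\log(-pS)$ at $\pi$ is $q\pi+h\cot\theta-1/\pi=0$. So the
maximum of $-pS$ on $[0,2\pi]$ is $-p(\pi)S(\pi)=S(\pi)$.

For $\omega\ge2\pi$ we use
\[
  (pS)^2\le S^2+q^2/h^2\le S^2+16\theta^2/\pi^6 .
\]
If $h\omega\le\pi$, then $0\le S(\omega)\le S(2\pi)=S(\pi)\cos\theta$. Hence
$S(\pi)^2-S(\omega)^2\ge\theta^2S(\pi)^4\ge16\theta^2/\pi^4$, which suffices. If
$h\omega\ge\pi$, then $(pS)^2\le\pi^{-2}+4\pi^{-4}<4\pi^{-2}\le S(\pi)^2$.
\end{proof}

\section{An upper bound}\label{sec:bound}

We embed \eqref{eq:prob} in the family
\begin{equation}\label{eq:family}
  b=\rho\,k*f(b),
\end{equation}
where $\rho$ is a real parameter. Let $b$ be a $2$-periodic solution with
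$0<\rho\le1$, and put $g=f(b)$. Since $c_n\ge-|c_1|$ for all $n$, Parseval's
identity gives
\begin{equation}\label{eq:parseval}
  \int_0^2|b||g|\dd t=-\rho\int_0^2g\,(k*g)\dd t\le|c_1|\int_0^2g^2\dd t.
\end{equation}

\begin{prop}\label{prop:bound}
If $\lambda_\infty<1$, the solutions $b\in E$ of \eqref{eq:family} with
$0<\rho\le1$ are uniformly bounded.
\end{prop}

\begin{proof}
Choose $\lambda\in(\lambda_\infty,1)$ and $C>0$ with
$|c_1f(x)|\le\lambda|x|+C$ on $\R$. By \eqref{eq:parseval},
$(1-\lambda)\int_0^2|b||g|\le C\int_0^2|g|$. Let $R=2C/(1-\lambda)$. Then the
set $\{|b|\ge R\}$ carries at most half of $\int_0^2|g|$. Therefore
\[
  \|b\|\le k(1)\int_0^2|g|\dd t\le4k(1)\max_{|x|\le R}|f(x)|.\qedhere
\]
\end{proof}

\section{A priori estimates for the zeros}\label{sec:zeros}

\subsection{Functions with one change of sign}

Parts i) and ii) of the following lemma are forms of the variation diminishing
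property of log-concave kernels \cite{Karlin}. Part iii) is a variant that also
uses the monotonicity of $k$ on $(-\infty,1]$.

\begin{lem}\label{lem:sign}
Let $z>0$, and let $w$ be bounded and measurable, with $w\le0$ on $(-\infty,-z)$
and $w\ge0$ on $(-z,\infty)$. Put $W=k*w$.
\begin{enumerate}[label=\roman*)]
\item If $s\le t$, then $k(s+z)W(t)\ge k(t+z)W(s)$.
\item If $w$ is continuous and $\tau<t+z<2-\tau$, then $W'(t)\ge\ell(t+z)W(t)$.
\item If moreover $t\le1$ and $\ell(t+z)<0$, then
$W'(t)\ge\ell(t+z)\,\big(k*(w\one_{(-\infty,0)})\big)(t)$.
\end{enumerate}
The inequalities in ii) and iii) are strict if $w(t-\tau)>0$.
\end{lem}

\begin{proof}
i) The difference of the two sides is
\[
  \int_\R\big[k(s+z)k(t-r)-k(t+z)k(s-r)\big]w(r)\dd r.
\]
In both products the arguments have the same sum. By log-concavity, the product
whose arguments are closer together is at least as large as the other. So the
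bracket is $\ge0$ for $r>-z$ and $\le0$ for $r<-z$, and the integrand is
nonnegative.

ii) Put $\ell_0=\ell(t+z)$. By \eqref{eq:deriv}, the difference of the two sides
is $\int w(t-s)\dd m(s)$, where $m=\mathrm dk-\ell_0k\dd s$. By \eqref{eq:dk},
$m$ is nonnegative on $(-\infty,t+z)$, nonpositive on $(t+z,\infty)$, and has no
atom at $t+z$. The function $s\mapsto w(t-s)$ has the same signs, which proves
the inequality. Moreover $e^{-\ell_0s}m$ is the derivative of
$e^{-\ell_0s}k(s)$, which is not constant on any neighbourhood of $\tau$. So $m$
gives positive mass to every small neighbourhood of $\tau$, and the inequality
is strict if $w(t-\tau)>0$.

iii) We argue in the same way with
$m=\mathrm dk-\ell_0k\one_{(t,\infty)}\dd s$. On $(t,\infty)$ this is the
previous measure. On $(-\infty,t]$ it equals $\mathrm dk$, which is nonnegative
there because $t\le1$. So the signs are as before. Finally $m\ge\mathrm dk$
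since $\ell_0<0$, so $m$ again gives positive mass to every small neighbourhood
of $\tau$.
\end{proof}

\subsection{Absence of degenerate zeros}

Let $\Wc$ be the set of $u\in E$ for which there is $z\in[0,1]$ with
$(z-t)u(t)\ge0$ on $[0,1]$. This set is closed in $E$ and contains $\Nc$. Its
elements may have multiple zeros, or vanish on intervals. We show that this does
not happen for nonzero solutions.

\begin{prop}\label{prop:nodal}
Let Assumptions \ref{as:f} and \ref{as:k} hold, let $\rho>0$, and let
$b\in\Wc\setminus\{0\}$ solve \eqref{eq:family}. Then $b\in\Nc$, and its zero
$z\in(0,1)$ satisfies $\tau<2z<2-\tau$.
\end{prop}

\begin{proof}
Put $\sigma=-\rho f(b)\in E$. This function has the same sign as $b$ at every
point, and $-b=k*\sigma$. In particular $b\in C^1$. Since
$\int_0^2b=-\int_0^2\sigma$, the function $b$ takes both signs. Let
\[
  z:=\sup\{t\in[0,1]:b(t)>0\}.
\]
Then $0<z<1$, $b(z)=0$, $b\ge0$ on $[-z,z]$ and $b\le0$ on $[z,2-z]$.

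We shall use two observations. First, since $\sigma$ is even,
\[
  b(t)=-\int_{I(t)}k(t+r)\sigma(r)\dd r,\qquad I(t):=(1-t-h,\,1-t+h),
\]
and the weight is positive on $I(t)$. This gives the following rule.
\begin{itemize}
\item[(R)] If $b\ge0$ on $I(t)$ then $b(t)\le0$, and if $b\le0$ on $I(t)$ then
$b(t)\ge0$. In both cases, $b(t)=0$ only if $b\equiv0$ on $I(t)$.
\end{itemize}
Second, $\tilde b(t):=-b(1-t)=-b(t+1)$ belongs to $\Wc\setminus\{0\}$. It solves
\eqref{eq:family} with the nonlinearity $-f(-x)$, which also satisfies
Assumption \ref{as:f}. So whatever we prove for $b$ applies to $\tilde b$.

\medskip\noindent\textbf{Step 1: $\tau<2z<2-\tau$.}
Suppose that $2z\le\tau$. For $t\in[0,\tau-z]$ we have $I(t)\subset(z,2-z)$, so
$b(t)\ge0$ by (R). The point $t=z$ is in this range and $b(z)=0$, so
\[
  b\equiv0\quad\text{on }I(z)=(\tau-z,\,1+h-z).
\]
Thus $b(t)\ge0$ for $|t|\le1+h-z$. As $z\le\frac12$, this range contains
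$I(1-z)=(z-h,z+h)$, on which $b\not\equiv0$ by the definition of $z$. By (R),
$b(1-z)<0$. This is impossible because $1-z\in I(z)$. Hence $2z>\tau$.

Applied to $\tilde b$, this inequality reads $2(1-z')>\tau$, where
$z'=\inf\{t\in[0,1]:b(t)<0\}\ge z$. Hence $2z<2-\tau$.

\medskip\noindent\textbf{Step 2: $b(z-\tau)>0$ and $b'(z)<0$.}
The function $w=\sigma\one_{(z-2,z)}$ is continuous and satisfies the hypotheses
of Lemma \ref{lem:sign}. If $|t-z|\le\tau$, then
$(t-2+\tau,t-\tau)\subset(z-2,z)$. Therefore
\[
  W:=k*w=-b\quad\text{on }[z-\tau,z+\tau].
\]
Let $s=|z-\tau|$, which lies in $[z-\tau,z)$ by Step 1. Choose $t\in(s,z)$ with
$b(t)>0$, so that $W(t)<0$. We claim that $W(s)<0$.

If $z>\tau$, then $s+z=2z-\tau\in(\tau,2-\tau)$. Lemma \ref{lem:sign} i) gives
$k(t+z)W(s)\le k(s+z)W(t)<0$, as claimed. If $z\le\tau$, then $s-\tau=-z$ and
\[
  W(s)=\int_{s-2+\tau}^{-z}k(s-r)w(r)\dd r,
\]
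with a positive weight and $w\le0$. Since $W(t)<0$, the function $w$ is negative
somewhere in $(t-2+\tau,-z)\subset(s-2+\tau,-z)$. So again $W(s)<0$.

Thus $b(z-\tau)=b(s)>0$, and $w(z-\tau)>0$. The strict form of Lemma
\ref{lem:sign} ii), at the point $z$, now gives
$-b'(z)=W'(z)>\ell(2z)W(z)=0$.

\medskip\noindent\textbf{Step 3: choice of a second zero.}
It remains to prove that $z$ is the only zero in $[0,1]$. Suppose not. The other
zeros form a compact set, by Step 2. To such a zero $t$ we attach the number $t$
if $t<z$, and $1-t$ if $t>z$. Let $t_0$ be a zero for which this number is
largest. Passing from $b$ to $\tilde b$ replaces $z$ by $1-z$, exchanges the two
sides and preserves the attached numbers. So we may assume $z<t_0\le1$. Then
$b<0$ on $(z,t_0)$, and $b>0$ on the possibly empty interval $(1-t_0,z)$.

If $t_0+z\ge1+h$, then $I(t_0)\subset(-z,z)$ and $b>0$ on the right half of
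$I(t_0)$. By (R) this contradicts $b(t_0)=0$. So $t_0+z<1+h=2-\tau$, and with
Step 1 we obtain
\begin{equation}\label{eq:range}
  \tau<t+z<2-\tau\qquad\text{for all }t\in[z,t_0].
\end{equation}

\medskip\noindent\textbf{Step 4: an energy identity.}
Split one period of $\sigma$ into the continuous functions
\[
  u=\sigma\one_{(t_0-2,\,z)},\qquad y=\sigma\one_{(z,\,t_0)},
\]
and set $U=k*u$ and $Y(t)=\int k(s)\,[y(t-s)+y(t+s)]\dd s$. For $t\in[z,t_0]$,
\[
  -b(t)=U(t)+\int_z^tk(t-r)\sigma(r)\dd r+\int_{t-2}^{t_0-2}k(t-r)\sigma(r)\dd r.
\]
By the periodicity of $\sigma$ and the symmetry of $k$, the last integral equals
$\int_t^{t_0}k(r-t)\sigma(r)\dd r$. Hence
\begin{equation}\label{eq:split}
  -b=U+Y\qquad\text{on }[z,t_0].
\end{equation}
Since $b(z)=b(t_0)=0$, we have $\int yb'\dd t=-\rho\int_z^{t_0}f(b)b'\dd t=0$.
By \eqref{eq:deriv} and Fubini's theorem,
\[
  \int_\R yY'\dd t=\int_\R\Big(\int_\R y(t)\,[y(t-s)-y(t+s)]\dd t\Big)\dd k(s)=0.
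\]
Differentiating \eqref{eq:split} and integrating against $y$, we conclude that
\begin{equation}\label{eq:energy}
  \int_z^{t_0}\sigma(t)\,U'(t)\dd t=0.
\end{equation}

\medskip\noindent\textbf{Step 5: $U'\ge0$ on $[z,t_0]$ and $U'(z)>0$.}
Put $v=u\one_{(-\infty,0)}$ and $V=k*v$. Both $u$ and $v$ have the signs
required in Lemma \ref{lem:sign}. We first show that
\begin{equation}\label{eq:UV}
  V\le0\le U\qquad\text{on }[z,t_0].
\end{equation}
The second inequality follows from \eqref{eq:split}, because $b\le0$ and $Y\le0$
there. For the first, the symmetries of $k$ and $\sigma$ give
\[
  \int_0^{t_0}k(t_0-r)\sigma(r)\dd r=\int_{-t_0}^0k(2-t_0-r)\sigma(r)\dd r=V(2-t_0).
\]
The last equality holds because $t_0-2\le-t_0$, and $k(2-t_0-r)=0$ for $r<-t_0$.
Consequently
\[
  V(t_0)+V(2-t_0)=\int_{t_0-2}^{t_0}k(t_0-r)\sigma(r)\dd r=-b(t_0)=0.
\]
Let $t\in[z,t_0]$. Since $t\le t_0\le2-t_0$, two applications of Lemma
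\ref{lem:sign} i) give
\[
  0=k(t+z)\big[V(t_0)+V(2-t_0)\big]\ge\big[k(t_0+z)+k(2-t_0+z)\big]V(t).
\]
As $k(t_0+z)>0$ by \eqref{eq:range}, this proves \eqref{eq:UV}.

Now fix $t\in[z,t_0]$. By \eqref{eq:range} we may apply parts ii) and iii) of
Lemma \ref{lem:sign} to $u$. They give
\[
  U'(t)\ge\begin{cases}
  \ell(t+z)\,U(t)&\text{if }\ell(t+z)\ge0,\\
  \ell(t+z)\,V(t)&\text{if }\ell(t+z)<0.\end{cases}
\]
In both cases $U'(t)\ge0$ by \eqref{eq:UV}. At $t=z$ the inequality is strict,
since $u(z-\tau)>0$ by Step 2.

\medskip
Since $U'$ is continuous and $\sigma<0$ on $(z,t_0)$, Step 5 shows that the
integral in \eqref{eq:energy} is negative. This contradiction proves that $z$ is
the only zero of $b$ in $[0,1]$, so $b\in\Nc$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:existence}}

We use the global bifurcation theorem in the following form.

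\begin{theorem}[Rabinowitz {\cite[Theorem 1.3]{Rab}}]\label{thm:rab}
Let $A$ be a compact linear operator on a real Banach space $E$. Let
$H\colon\R\times E\to E$ be continuous and compact, with $H(\rho,u)=o(\|u\|)$ as
$u\to0$, uniformly for bounded $\rho$. Let $\Sc$ be the closure of the set of
pairs $(\rho,u)$ with $u\ne0$ and $u=\rho Au+H(\rho,u)$. Suppose that $1/\rho_0$
is a real eigenvalue of $A$ of odd algebraic multiplicity. Then
$(\rho_0,0)\in\Sc$, and its connected component in $\Sc$ is either unbounded or
contains a point $(\rho,0)$ with $\rho\ne\rho_0$.
\end{theorem}

Assume $\lambda_\infty<1<\lambda_0$. By Lemma \ref{lem:spectrum}, Theorem
\ref{thm:rab} applies to \eqref{eq:family} with
\[
  A=f'(0)L,\qquad H(\rho,u)=\rho L\big(f(u)-f'(0)u\big),\qquad
  \rho_0=1/\lambda_0\in(0,1).
\]
Since $L$ is bounded from $E$ to $E\cap C^1$, we have two facts.
\begin{enumerate}[label=(\alph*)]
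\item If $(\rho_j,b_j)\to(\rho,b)$ in $\Sc$, then $b_j\to b$ in $C^1$.
\item If moreover $b=0$ and $b_j\ne0$, then a subsequence of $u_j=b_j/\|b_j\|$
converges in $C^1$ to some $u$ with $\|u\|=1$ and $u=\rho f'(0)Lu$.
\end{enumerate}
For (b), write $u_j=\rho_jL(f'(0)u_j+o(1))$. Compactness gives a subsequence
converging in $E$, and the same formula then gives convergence in $C^1$.

We claim that the set
\[
  \Dc:=\{(\rho_0,0)\}\cup\{(\rho,b)\in\Sc:\ \rho>0,\ b\in\Nc\cup(-\Nc)\}
\]
is closed and open in $\Sc$. Note that translation by $1$ preserves solutions
and exchanges $\Nc$ and $-\Nc$.

\medskip\noindent\emph{$\Dc$ is closed.}
Let $(\rho_j,b_j)\in\Dc$ converge to $(\rho,b)$, so that $\rho\ge0$. It is
enough to treat the case where all $b_j\in\Nc$. If $b\ne0$, then $\rho>0$ and
$b\in\Wc$, so $b\in\Nc$ by Proposition \ref{prop:nodal}. If $b=0$, the function
$u$ in (b) belongs to $\Wc$; let $z$ be as in the definition of $\Wc$. The mean
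of $u$ is zero, because $\rho f'(0)c_0\le0$. Hence
\[
  \int_0^1u(t)\cos\pi t\dd t=\int_0^1u(t)\,(\cos\pi t-\cos\pi z)\dd t>0.
\]
Comparing the coefficients of $\cos\pi t$ in $u=\rho f'(0)Lu$ gives
$\rho\lambda_0=1$. So $(\rho,b)=(\rho_0,0)$.

\medskip\noindent\emph{$\Dc$ is open in $\Sc$.}
At a point with $b\ne0$ this follows from (a), since $\Nc$ is open in
$E\cap C^1$. At $(\rho_0,0)$, the limit in (b) must be $\pm\cos\pi t\in\pm\Nc$.
So there is an open neighbourhood of $(\rho_0,0)$ in which all solutions with
$b\ne0$ belong to $\Dc$. Every point of $\Sc$ in this neighbourhood is a limit
of such solutions, and hence lies in the closed set $\Dc$.

\medskip
The component of $(\rho_0,0)$ is therefore contained in $\Dc$. It contains no
other point of the form $(\rho,0)$, so it is unbounded. By Proposition
\ref{prop:bound} it contains a point with $\rho>1$. Since it is connected and
$\rho_0<1$, it contains a point $(1,b)$, and $b\in\Nc\cup(-\Nc)$. After a
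translation by $1$ if necessary, $b\in\Nc$.

Proposition \ref{prop:nodal} gives $\tau<2z<2-\tau$, that is,
$|z-\frac12|<\frac\varepsilon4$. The zeros of $b$ are the points $\pm z+2\Z$.
They are simple, and the gaps $2z$ and $2-2z$ both exceed $\tau$. So $b$ is
slowly oscillating. The zeros with $b'<0$ are exactly $z+2\Z$, so the minimal
period is $2$.

Finally, suppose that $f(J)\subset J$, and let $P\colon\R\to J$ be the
nearest-point projection. The function $f\circ P$ satisfies Assumption
\ref{as:f} and is bounded, so the first part applies to it. The resulting
solution is an average of points of $J$. It therefore takes values in $J$ and
solves the original equation.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

i) Put $\chi(\zeta)=\int k(s)e^{-\zeta s}\dd s$ and regard $\beta=-f'(0)\ge0$ as
a parameter. The equation is $1+\beta\chi(\zeta)=0$. Since $k$ has bounded
variation, $\zeta\chi(\zeta)$ is bounded for $\operatorname{Re}\zeta\ge0$. So
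the roots in this half-plane stay bounded for bounded $\beta$, and there are
none for $\beta=0$.

We have $\chi(\zeta)=e^{-\zeta}M(\zeta)$ with
$M(\zeta)=\int k(1+s)\cosh(\zeta s)\dd s$. On the imaginary axis $M$ is real and
$M'$ is imaginary. So the imaginary roots are the points $\pm in\pi$ with
$\beta c_n=-1$. By Lemma \ref{lem:spectrum}, they first occur at
$\beta=1/|c_1|$. At any imaginary root $\operatorname{Re}(\chi'/\chi)=-1$. Hence
the root is simple, and $\mathrm d\zeta/\mathrm d\beta=-\chi/(\beta\chi')$ has
positive real part. Thus all crossings of the axis go from left to right. By
Rouch\'e's theorem, there is a root with positive real part exactly when
$\beta>1/|c_1|$, that is, when $\lambda_0>1$.

\medskip
ii) The continuous function $D(x):=|f(x)|\,(|x|-|c_1f(x)|)$ is positive for
$x\ne0$, and $D(0)=0$. Inequality \eqref{eq:parseval} says that
$\int_0^2D(b)\dd t\le0$. So $b\equiv0$.

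\medskip
iii) We use Popov's frequency method (see \cite{Cord}), with the multiplier
provided by Lemma \ref{lem:popov}. Note that $S(\pi)=|c_1|$ for the uniform
kernel. By the method of steps, $b$ is locally bounded, and locally Lipschitz on
$[0,\infty)$. Put $g=f(b)$ and, for $T>0$,
\[
  g_T=g\one_{[0,T]},\qquad y=k*g_T,\qquad y_0=k*(g\one_{[-1-h,0)}).
\]
The functions $y$ and $y_0$ are Lipschitz with compact support, $y_0$ does not
depend on $T$, and $b=y+y_0$ on $[0,T]$. The Fourier transform of $k$ is
$e^{-i\omega}S(\omega)$. So Plancherel's theorem and Lemma \ref{lem:popov} give
\[
  \int_0^Tg\,(y+qy')\dd t
  =\frac1{2\pi}\int_\R(\cos\omega+q\omega\sin\omega)S(\omega)|\hat g_T(\omega)|^2\dd\omega
  \ge-|c_1|\int_0^Tg^2\dd t.
\]
The integral $\int_0^Tg\,(y_0+qy_0')\dd t$ is bounded independently of $T$. By
negative feedback,
\[
  \int_0^Tgb'\dd t=\int_{b(0)}^{b(T)}f(x)\dd x\le\int_{b(0)}^0f(x)\dd x.
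\]
Combining these three facts, we find that
$\int_0^TD(b)\dd t=\int_0^T(-gb-|c_1|g^2)\dd t$ is bounded independently of $T$.
Hence $D(b)\in L^1(0,\infty)$.

Since $\lambda_\infty<1$, there is $C$ with $|f|\le C+D$ on $\R$. The equation
then gives $|b(t)|\le C+\varepsilon^{-1}\|D(b)\|_{L^1}$ for $t\ge2$. So $b$ is
bounded, and therefore Lipschitz on $[0,\infty)$. The function $D(b)$ is then
uniformly continuous and integrable, so it tends to $0$. As $b$ is bounded and
$D$ vanishes only at $0$, we obtain $b(t)\to0$.\qed

\subsection{Proof of Theorem \ref{thm:limit}}

We first bound $|b|$ from below by comparison with a narrow trigonometric arch,
an idea also used in \cite[Section 7.3]{GH}. We then iterate intervals under
$f$, as Mallet-Paret and Nussbaum \cite{MPN} did for delay-differential
equations.

Fix $\beta\in(1,|f'(0)|)$ and $\theta\in(0,\pi/2)$ with $\beta\cos\theta>1$. Fix
also $\delta>0$ so small that $\pm\delta\in J$ and
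\begin{equation}\label{eq:delta}
  |f(x)|\ge\beta\min\{|x|,\delta\}\qquad\text{for all }x\in J.
\end{equation}

\begin{lem}\label{lem:lower}
Let $C_0=\frac34+\frac\pi{4\theta}$, and let $b\in\Nc$ be a solution of
\eqref{eq:prob} with values in $J$. Then $b(t)\ge\delta$ whenever
$|t|\le\frac12-C_0\varepsilon$.
\end{lem}

\begin{proof}
Put $K(s)=k(1+s)$ and $w(t)=\min\{b(t),-b(t+1)\}$. By Proposition
\ref{prop:nodal}, applied with $f\circ P$, we have $w(t)>0$ for $|t|\le\tau/2$.
Since $b$ has period $2$,
\begin{equation}\label{eq:system}
  b=K*f\big(b(\cdot+1)\big),\qquad b(\cdot+1)=K*f(b).
\end{equation}
So \eqref{eq:delta} gives $w\ge\beta K*\min\{w,\delta\}$ for $|t|\le\tau/2-h$.

Let $|t_1|\le\frac12-C_0\varepsilon$ and $\psi(t)=\cos(\theta(t-t_1)/h)$. Let
$I$ be the interval $|t-t_1|\le\pi h/(2\theta)$, on which $\psi\ge0$ and
$|t|\le\tau/2-h$. Let $m$ be the largest number in $[0,\delta]$ such that
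$w\ge m\psi$ on $I$. Then $m>0$. At points outside $I$ but within distance $h$
of it we have $\psi\le0<w$. So $\min\{w,\delta\}\ge m\psi$ on $I+[-h,h]$, and on
$I$ we obtain
\[
  w\ge\beta m\,K*\psi=\beta m\,\psi\int_{-h}^hK(s)\cos(\theta s/h)\dd s
  \ge(\beta\cos\theta)\,m\psi.
\]
Since $\beta\cos\theta>1$, this forces $m=\delta$. Hence
$b(t_1)\ge w(t_1)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $G=f^2$, $J_0=J\cap[\delta,\infty)$ and $J_n=G^n(J_0)$. By \eqref{eq:delta},
$G(J_0)\subset J_0$, so the $J_n$ are nested compact intervals. Starting from
Lemma \ref{lem:lower} and using \eqref{eq:system}, we obtain by induction
\[
  \begin{aligned}
  b(t)&\in J_n&&\text{for }|t|\le\tfrac12-(C_0+n)\varepsilon,\\
  b(t+1)&\in f(J_n)&&\text{for }|t|\le\tfrac12-(C_0+n+\tfrac12)\varepsilon.
  \end{aligned}
\]
It is therefore enough to show that $\bigcap_nJ_n=:[x_-,x_+]$ is the single
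point $\kappa_+$. This is a standard fact about interval maps (compare
\cite{Coppel}), and we include the argument.

By compactness, $G$ maps $[x_-,x_+]$ onto itself. So it has a fixed point there,
which must be $\kappa_+$, and neither $G$ nor $G^2$ has another one. Both graphs
thus lie strictly above the diagonal on $[x_-,\kappa_+)$ and strictly below it
on $(\kappa_+,x_+]$. Choose $y_\pm\in[x_-,x_+]$ with $G(y_\pm)=x_\pm$. Then
$y_+\le\kappa_+\le y_-$. Since $G([y_+,\kappa_+])\supset[\kappa_+,x_+]\ni y_-$,
some $x\in[y_+,\kappa_+]$ satisfies $G^2(x)=x_-\le x$. This forces $x=\kappa_+$,
so $x_-=\kappa_+$. Then $y_+=\kappa_+$, and $x_+=G(y_+)=\kappa_+$.
\end{proof}

\section{The Gurtin-MacCamy population model}\label{sec:gurtin}

Consider a population with age density $u(t,a)$, mortality $\mu>0$, fertility
$\gamma$ and birth function $g$:
\begin{equation}\label{eq:GM}
  (\partial_t+\partial_a)u=-\mu u,\qquad
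  u(t,0)=g\Big(\int_0^\infty\gamma(a)u(t,a)\dd a\Big).
\end{equation}
We assume that $g\colon[0,\infty)\to[0,\infty)$ is $C^1$, strictly increasing on
$[0,x_0]$ and strictly decreasing on $[x_0,\infty)$, with a fixed point
$\kappa>x_0$.

\begin{theorem}\label{thm:GM}
Suppose that $k(a)=\gamma(a)e^{-\mu a}$ satisfies Assumption \ref{as:k}, that
$c_1g'(\kappa)>1$, and that $g^3(x_0)>\kappa$. Then \eqref{eq:GM} has a positive
solution of minimal period $2$ in time, for which
$\int_0^\infty\gamma(a)u(t,a)\dd a-\kappa$ is slowly oscillating.
\end{theorem}

\begin{proof}
Put $M=g(x_0)$ and $m=g(M)$, so that $0<m<\kappa<M$ and $g(m)>\kappa$. By
unimodality, $g$ maps $[m,\kappa)$ into $(\kappa,M]$ and $(\kappa,M]$ into
$[m,\kappa)$. Hence Theorem \ref{thm:existence} applies to
$f(x)=g(\kappa+x)-\kappa$ on $J=[m-\kappa,M-\kappa]$. Let $b$ be the solution it
provides, and set
\[
  u(t,a)=e^{-\mu a}g\big(\kappa+b(t-a)\big).
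\]
Then $\int_0^\infty\gamma(a)u(t,a)\dd a=\kappa+b(t)$, and all the claims follow.
\end{proof}

The condition $g^3(x_0)>\kappa$ is also required in \cite[Theorem 8.1]{GH},
together with $g'(\kappa)<-2$. For Ricker's function $g(x)=\alpha xe^{-x}$ these
two requirements are incompatible. Indeed $x_0=1$, $\kappa=\log\alpha$,
$g'(\kappa)=1-\log\alpha$ and $m=\alpha^2e^{-1-\alpha/e}$. So $g'(\kappa)<-2$
means $\alpha>e^3$, and then $g(m)\le\alpha m\le e^{8-e^2}<3<\kappa$.

Theorem \ref{thm:GM}, on the other hand, applies to Ricker's function whenever
$\log\alpha>1+1/|c_1|$ and $g(m)>\kappa$. The first condition holds for any
$\alpha>e^2$ once $\varepsilon$ is small. The second holds at least for
$e^2<\alpha\le3e$, where $1<9e^{-2}\le m<\kappa$; numerical evaluation indicates
that it holds up to $\alpha\approx17$. When it fails, the feedback is no longer
negative on $[m,M]$ and our method does not apply.

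\begin{thebibliography}{99}\small

\bibitem{BDLS} D.~Breda, O.~Diekmann, D.~Liessi and F.~Scarabel. Numerical
bifurcation analysis of a class of nonlinear renewal equations.
\emph{Electron. J. Qual. Theory Differ. Equ.}, No.~65, 1--24, 2016.

\bibitem{CDM} S.-N.~Chow, O.~Diekmann and J.~Mallet-Paret. Stability,
multiplicity and global continuation of symmetric periodic solutions of a
nonlinear Volterra integral equation. \emph{Japan J. Appl. Math.}, 2:433--469,
1985.

\bibitem{Coppel} W.~A.~Coppel. The solution of equations by iteration.
\emph{Proc. Cambridge Philos. Soc.}, 51:41--43, 1955.

\bibitem{Cord} C.~Corduneanu. \emph{Integral Equations and Stability of Feedback
Systems}. Academic Press, 1973.

\bibitem{DvG} O.~Diekmann and S.~A.~van Gils. Invariant manifolds for Volterra
integral equations of convolution type. \emph{J. Differential Equations},
54:139--180, 1984.

\bibitem{DKM} A.~Ducrot, H.~Kang and P.~Magal. A short proof for Hopf
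bifurcation in Gurtin-MacCamy's population dynamics model. arXiv:2105.07478,
2021.

\bibitem{EM} G.~B.~Ermentrout and J.~B.~McLeod. Existence and uniqueness of
travelling waves for a neural network. \emph{Proc. Roy. Soc. Edinburgh Sect. A},
123:461--478, 1993.

\bibitem{GH} Q.~Griette and F.~Herrera. Slowly oscillating periodic solutions in
a nonlinear Volterra equation with non-symmetric feedback. arXiv:2506.09564,
2025.

\bibitem{GM} M.~E.~Gurtin and R.~C.~MacCamy. Non-linear age-dependent population
dynamics. \emph{Arch. Rational Mech. Anal.}, 54:281--300, 1974.

\bibitem{HL} H.~He and C.~Liu. Explicit resonance and bifurcation of symmetric
periodic solutions for differential systems with multiple distributed delays.
arXiv:2611.13031, 2026.

\bibitem{HT} F.~Herrera and S.~Trofimchuk. Dynamics of one-dimensional maps and
Gurtin-MacCamy's population model. Part I: asymptotically constant solutions.
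\emph{Ukrainian Math. J.}, 75, 2024.

\bibitem{KY} J.~L.~Kaplan and J.~A.~Yorke. Ordinary differential equations which
yield periodic solutions of differential delay equations. \emph{J. Math. Anal.
Appl.}, 48:317--324, 1974.

\bibitem{Karlin} S.~Karlin. \emph{Total Positivity}, Vol.~I. Stanford University
Press, 1968.

\bibitem{Kennedy} B.~B.~Kennedy. Symmetric periodic solutions for a class of
differential delay equations with distributed delay. \emph{Electron. J. Qual.
Theory Differ. Equ.}, No.~4, 1--18, 2014.

\bibitem{MM} Z.~Ma and P.~Magal. Global asymptotic stability for
Gurtin-MacCamy's population dynamics model. \emph{Proc. Amer. Math. Soc.},
152:765--780, 2024.

\bibitem{MPN} J.~Mallet-Paret and R.~D.~Nussbaum. Global continuation and
asymptotic behaviour for periodic solutions of a differential-delay equation.
\emph{Ann. Mat. Pura Appl.}, 145:33--128, 1986.

\bibitem{Nakata} Y.~Nakata. Period two solution for a class of distributed delay
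differential equations. arXiv:2207.13615, 2022.

\bibitem{Rab} P.~H.~Rabinowitz. Some global results for nonlinear eigenvalue
problems. \emph{J. Funct. Anal.}, 7:487--513, 1971.

\end{thebibliography}

\end{document}
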